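\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Twist}{\operatorname{Twist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\keywords{Twisting systems, geometric algebras, AS-regular algebras, plane cubics}
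\subjclass[2020]{14A22, 16S38, 16W50}

\begin{document}
\title[A direct approach to twists of geometric algebras]
{A direct approach to twisted algebras of geometric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuno described the twisted algebras of a geometric algebra in terms of
automorphisms of its point variety. We derive his theorem directly from the
definitions, by comparing the kernels of a sequence of linear maps. We also
recover his classification for $3$-dimensional geometric Artin-Schelter regular
algebras from one commutator formula, which holds for singular and smooth cubics
alike.
\end{abstract}
\maketitle

\section{Introduction}

The twisting systems of Zhang \cite{Z} change the multiplication of a graded
algebra while preserving its category of graded modules. They generalize the
twists by automorphisms studied in \cite[Section 8]{ATV}. Since a twisting system
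consists of infinitely many linear automorphisms of the whole algebra, one would
like to describe the twisted algebras by smaller data.

For geometric algebras $\cA(E,\sigma)$, Mori expressed graded Morita equivalence
by sequences of projective transformations (\cite[Theorem 4.7]{Mo}). Cooney and
Grabowski used this to pass between such sequences and twisting systems
(\cite[Proposition 13, Remark 15]{CG}). From their results Matsuno deduced the
main theorem of \cite{Ma}: the twisted algebras of $\cA(E,\sigma)$ are the
algebras $\cA(E,\tau\sigma)$ with $\tau$ in an explicit set $M(E,\sigma)$, and the
twists by automorphisms are those with $\tau$ in a centralizer $Z(E,\sigma)$
(\cite[Theorem 3.5]{Ma}). He then determined both sets in dimension $3$
(\cite[Theorems 4.8, 4.11]{Ma}), by separate arguments for the different types of
$E$ and with the help of computations in \cite{IMo}, \cite{M} and \cite{Y}.

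In this paper we prove the theorem and the classification by shorter routes. The
theorem (Theorem \ref{thm.twist}) is reduced to the observation that a twisting
system amounts to a sequence of surjections from the tensor algebra which all have
the same kernel. The proof uses no module categories and quotes no earlier result.
In particular, the noetherian and regularity hypotheses of
\cite[Proposition 13]{CG} never arise. For the classification, we use the fact
that $\sigma$ is a translation by an element $\eta$ of a one-dimensional group. We
show that $Z(E,\sigma)$ is the stabilizer of $\eta$ and $M(E,\sigma)$ is the
stabilizer of $3\eta$ (Theorem \ref{thm.stab}). The tables are read off from this,
without the three computations just cited.

Several ingredients are known. Lemma \ref{lem.kernel} is a degree-one form of
\cite[Proposition 2.8]{Z}. It is close to Sierra's description of twists by
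$\ZZ$-algebras \cite{S}, and a version of its existence part is
\cite[Proposition 2.1]{HNVVW}. Dualizing the degree-one maps is Mori's idea. The
group law on a singular cubic is classical, and its translations were applied to
regular algebras in \cite[Section 5]{ATV}. For elliptic curves,
Lemma \ref{lem.chi}\,(1) is \cite[Lemma 5.3]{Mo} and the commutator formula occurs
in \cite[Lemma 4.10]{Ma}. Finally, Belmans \cite[Section 4]{B} computed the closely
related automorphism groups of cubics equipped with two line bundles. What we
contribute is the direct proof and the uniform treatment of all types.

\section{Preliminary}

The base field $k$ is algebraically closed of characteristic zero. Graded algebras
are connected and finitely generated in degree $1$, and their isomorphisms preserve
degrees. Varieties are reduced but may be reducible.

\subsection{Twisting systems and twisted algebras}

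\begin{defin}[\cite{Z}]
A \emph{twisting system} on a graded algebra $A$ is a sequence
$\theta=\{\theta_n\}_{n\in\ZZ}$ of graded linear automorphisms of $A$ such that
\begin{equation}\label{eq.ts}
\theta_n(a\,\theta_m(b))=\theta_n(a)\,\theta_{n+m}(b)
\qquad (n\in\ZZ,\ a\in A_m,\ b\in A).
\end{equation}
The \emph{twisted algebra} $A^\theta$ is the graded space $A$ with the product
$a*b=a\,\theta_m(b)$ for $a\in A_m$. The system is \emph{algebraic} if
$\theta_n=\phi^n$ for a graded algebra automorphism $\phi$. We write $\Twist(A)$
for the set of isomorphism classes of twisted algebras of $A$, and
$\Twist_{\rm alg}(A)$ for those coming from algebraic systems.
\end{defin}

Putting $a=1$ in \eqref{eq.ts} gives $\theta_0(b)=\theta_n(1)b$. Hence
$\theta_0=c\cdot\id$ and $\theta_n(1)=c$ for some $c\in k^\times$. Then
$c^{-1}\theta$ is a twisting system, and $a\mapsto ca$ is an isomorphism
$A^\theta\to A^{c^{-1}\theta}$. We therefore \emph{always assume that
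$\theta_0=\id$}, so that $\theta_n(1)=1$.

\subsection{Geometric algebras}

Let $V$ be a finite dimensional vector space and $\PP=\PP(V^*)$. Elements of
$V\otimes V$ are bilinear forms on $V^*$. For $W\subset V\otimes V$, let
$\cV(W)\subset\PP\times\PP$ be the set of common zeros. For
$X\subset\PP\times\PP$, let $\cI(X)\subset V\otimes V$ be the space of forms
vanishing on $X$.

\begin{defin}[\cite{Mo}, in the form used in \cite{Ma}]
Let $E\subset\PP$ be a projective variety, and let $\sigma\in\Aut E$ have graph
$\Gamma_\sigma=\{(p,\sigma(p))\mid p\in E\}$. Put
\[
\cA(E,\sigma)=T(V)/(R),\qquad R=\cI(\Gamma_\sigma).
\]
This algebra is \emph{geometric}, with point variety $E$, if
$\cV(R)=\Gamma_\sigma$.
\end{defin}

\subsection{Artin-Schelter regular algebras}

This subsection is needed only in Section 4. A graded algebra $A$ is
\emph{AS-regular of dimension $3$} if it has global dimension $3$ and finite
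Gelfand-Kirillov dimension, and $\operatorname{Ext}^i_A(k,A)$ is $k$ for $i=3$ and
zero otherwise. As in \cite{Ma}, we call the algebras $\cA(E,\sigma)$ of Table 1
\emph{standard}. The formulas for $\sigma$ are given at smooth points of $E$.

\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\multicolumn{3}{c}{Table 1}\\ \hline
Type & $E$ & $\sigma(x,y,z)$\\ \hline\hline
P & $\PP^2$ & $(x,y,z)$\\ \hline
S & $xyz=0$ & $(0,y,\al z)$, $(\al x,0,z)$, $(x,\al y,0)$ on the three lines\\ \hline
S$'$ & $x(x^2-\la yz)=0$ &
 $(0,y,\al z)$ on the line, $(x,\al y,\al^{-1}z)$ on the conic\\ \hline
NC & $x^3+y^3-\la xyz=0$ & $(x,\al y,\al^2z-x^2/y)$\\ \hline
T & $x^3+y^3=0$ & $(x,y,z-x^2/y)$\\ \hline
T$'$ & $x(y^2-xz)=0$ &
 $(0,y,y+z)$ on the line, $(x,y-x,x-2y+z)$ on the conic\\ \hline
CC & $x^3-y^2z=0$ & $(x-y,y,z-y+3x-3x^2/y)$\\ \hline
EC & $x^3+y^3+z^3-3\la xyz=0$ & translation by a point $p\notin E[3]$\\ \hline
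\end{tabular}
\end{center}

In Types S, S$'$ and NC we have $\al^3\neq0,1$ and $\la=(\al^3-1)/\al$. In Type EC
we have $\la^3\ne1$, the origin is the flex $o=(1,-1,0)$, and $E[n]$ is the
$n$-torsion subgroup. The group $E[3]$ consists of the nine points of $E$ with
$xyz=0$. Following \cite{Ma}, we take $\la=0$ if $j(E)=0$, and $\la=1+\sqrt3$ if
$j(E)=12^3$.

The following two results place the standard algebras among all regular algebras.
They play no part in the computation of $Z(E,\sigma)$ and $M(E,\sigma)$.

\begin{thm}[{\cite[Theorem 3.5]{Z}}]\label{thm.Z}
Two graded algebras are graded Morita equivalent, that is, have equivalent
categories of graded right modules, if and only if one is isomorphic to a twisted
algebra of the other.
\end{thm}

\begin{thm}[{\cite[Lemma 2.8]{HMM}, \cite[Theorem 3.2]{IM},
\cite[Lemma 3.8]{MU}}]\label{thm.std}
Standard algebras are geometric and AS-regular of dimension $3$. Each geometric
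AS-regular algebra of dimension $3$ is graded Morita equivalent to a standard one.
\end{thm}

\section{Twisted algebras of geometric algebras}

\begin{defin}[\cite{CG}, \cite{Ma}]
Let $E\subset\PP$ be a projective variety and $\sigma\in\Aut E$. Put
$G=\{\tau\in\Aut\PP\mid\tau(E)=E\}$, and call an automorphism of $E$ \emph{linear}
if it is the restriction of an element of $G$. In products with $\sigma$, elements
of $G$ are understood to be restricted to $E$. Define
\begin{align*}
Z(E,\sigma)&=\{\tau\in G\mid \tau\sigma=\sigma\tau\},\\
M(E,\sigma)&=\{\tau\in G\mid (\tau\sigma)^n\sigma^{-n}
                 \text{ is linear for all }n\in\ZZ\},\\
N(E,\sigma)&=\{\tau\in G\mid \sigma\tau\sigma^{-1}\text{ is linear}\}.
\end{align*}
\end{defin}

\begin{lem}\label{lem.kernel}
Let $A=T(V)/(R)$ be a quadratic algebra. Let $t_n\in\GL(V)$ for $n\in\ZZ$, with
$t_0=\id$, and put $R_n=(t_n\otimes t_{n+1})^{-1}(R)$. There is a twisting system
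$\theta$ with $\theta_n|_V=t_n$ for all $n$ if and only if $R_n$ is independent of
$n$. For such a system, $A^\theta\cong T(V)/(R_0)$.
\end{lem}

\begin{proof}
Define linear surjections $\pi_n\colon T(V)\to A$ by $\pi_n(1)=1$ and
\[
\pi_n(v_1\otimes\cdots\otimes v_d)=t_n(v_1)\,t_{n+1}(v_2)\cdots t_{n+d-1}(v_d).
\]
Then $\pi_n(ab)=\pi_n(a)\pi_{n+m}(b)$ if $a$ has degree $m$. The kernel of $\pi_n$
in degree $d$ is $\sum_i V^{\otimes i}\otimes R_{n+i}\otimes V^{\otimes(d-2-i)}$.
So the $\pi_n$ have the same kernel exactly when the $R_n$ coincide, and this
kernel is then the ideal $(R_0)$.

If $\theta$ exists, then $\theta_n\pi_0=\pi_n$ for all $n$, by induction on the
degree. Indeed, for $v\in V$ we have $\pi_0(vb)=v\,\pi_1(b)=v\,\theta_1(\pi_0(b))$,
and by \eqref{eq.ts} the map $\theta_n$ sends this to
$t_n(v)\pi_{n+1}(b)=\pi_n(vb)$. Hence the kernels agree. Conversely, if the kernels
agree, then the equations $\theta_n\pi_0=\pi_n$ define graded linear automorphisms
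$\theta_n$ of $A$ which extend $t_n$. In both cases, for $a$ of degree $m$,
\[
\pi_0(a)\,\theta_m(\pi_0(b))=\pi_0(a)\,\pi_m(b)=\pi_0(ab).
\]
Applying $\theta_n$ to this equation gives \eqref{eq.ts}. The equation itself says
that $\pi_0\colon T(V)\to A^\theta$ is an algebra homomorphism, so
$A^\theta\cong T(V)/(R_0)$.
\end{proof}

For $t\in\GL(V)$, let $\bar t\in\Aut\PP$ be induced by the transpose of $t$. Every
automorphism of $\PP$ has this form.

\begin{thm}[{\cite[Theorem 3.5]{Ma}}]\label{thm.twist}
Let $A=\cA(E,\sigma)$ be a geometric algebra. Then
\begin{enumerate}
\item $\Twist(A)=\{\cA(E,\tau\sigma)\mid\tau\in M(E,\sigma)\}/_{\cong}$;
\item $\Twist_{\rm alg}(A)=\{\cA(E,\tau\sigma)\mid\tau\in Z(E,\sigma)\}/_{\cong}$.
\end{enumerate}
More precisely, $\tau=\overline{\theta_1|_V}$ runs through $M(E,\sigma)$ as
$\theta$ runs through all twisting systems, and through $Z(E,\sigma)$ as $\theta$
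runs through the algebraic ones. Moreover $A^\theta\cong\cA(E,\tau\sigma)$, and
this algebra is geometric.
\end{thm}

\begin{proof}
We have $R=\cI(\Gamma_\sigma)$ and $\Gamma_\sigma=\cV(R)$. A linear change of
coordinates in each factor gives, for $s,t\in\GL(V)$,
\begin{equation}\label{eq.dual}
W=\cI(X),\quad X=\cV(W),\qquad\text{where }\
W=(s\otimes t)^{-1}(R),\quad X=(\bar s\times\bar t\,)(\Gamma_\sigma).
\end{equation}
Thus $W$ and $X$ determine each other.

(1) Take $t_n\in\GL(V)$ with $t_0=\id$, and put $\tau_n=\bar t_n$ and
$\tau=\tau_1$. By \eqref{eq.dual}, the equality $R_n=R_0$ is equivalent to
\[
\{(\tau_n(p),\tau_{n+1}\sigma(p))\mid p\in E\}=\{(p,\tau\sigma(p))\mid p\in E\}.
\]
This says that $\tau_n(E)=E$ and $\tau_{n+1}\sigma=\tau\sigma\tau_n$ on $E$. We
solve this recursion in both directions from $\tau_0=\id$. By
Lemma \ref{lem.kernel}, the $t_n$ extend to a twisting system $\theta$ if and only
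if
\begin{equation}\label{eq.rec}
\tau\in G\quad\text{and}\quad\tau_n|_E=(\tau\sigma)^n\sigma^{-n}
\quad\text{for all }n\in\ZZ.
\end{equation}
By definition, $M(E,\sigma)$ is the set of those $\tau$ for which $\tau_n$
satisfying \eqref{eq.rec} can be chosen. When \eqref{eq.rec} holds,
\eqref{eq.dual} gives $R_0=\cI(\Gamma_{\tau\sigma})$ and
$\cV(R_0)=\Gamma_{\tau\sigma}$. So $A^\theta\cong T(V)/(R_0)=\cA(E,\tau\sigma)$ is
geometric.

(2) A map $t\in\GL(V)$ extends to an algebra automorphism of $A$ if and only if
$(t\otimes t)^{-1}(R)=R$. By \eqref{eq.dual}, this means that $\bar t\times\bar t$
preserves $\Gamma_\sigma$, that is, $\bar t\in Z(E,\sigma)$. The corresponding
twisted algebra was found in (1).
\end{proof}

\begin{rem}\label{rem.group}
The maps $\gamma_n=(\tau\sigma)^n\sigma^{-n}$ satisfy $\gamma_0=\id$ and
$\gamma_n^{-1}\gamma_{n+1}=\sigma^n\tau\sigma^{-n}$. Hence
\[
M(E,\sigma)=\{\tau\in G\mid\sigma^n\tau\sigma^{-n}
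\text{ is linear for all }n\in\ZZ\}.
\]
In particular, $M(E,\sigma)$ is always a group.
\end{rem}

\section{Twisted algebras of $3$-dimensional geometric AS-regular algebras}

By Theorem \ref{thm.twist}, classifying the twists of a standard algebra means
computing $Z(E,\sigma)$ and $M(E,\sigma)$. In Type P both are $\PGL_3(k)$, so we
let $E$ be one of the cubics in Table 1. Its smooth locus $E^\circ$ is dense, so
identities between automorphisms can be checked on $E^\circ$. The group $G$ acts
faithfully, because $E$ contains four points in general position. Call a line
\emph{transversal} if it meets $E$ in exactly three points. These points are then
smooth.

Table 2 defines a group $J$, a map $u\colon E^\circ\to J$ and an element
$\eta\in J$. We write $J$ additively, even when $J=k^\times$. Note that
$3\eta\ne0$ in every row.

\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|}
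\multicolumn{4}{c}{Table 2}\\ \hline
Type & $J$ & $u$ & $\eta$\\ \hline\hline
S & $k^\times$ & $-z/y$ on $x=0$,\quad $-x/z$ on $y=0$,\quad $-y/x$ on $z=0$
  & $\al$\\ \hline
S$'$ & $k^\times$ & $-\la z/y$ on the line,\quad $y/x$ on the conic & $\al$\\ \hline
NC & $k^\times$ & $-y/x$ & $\al$\\ \hline
T & $k$ & $-yz/x^2$ & $1$\\ \hline
T$'$ & $k$ & $z/y$ on the line,\quad $-y/x$ on the conic & $1$\\ \hline
CC & $k$ & $-x/y$ & $1$\\ \hline
EC & $E$ & $\id$ & $p$\\ \hline
\end{tabular}
\end{center}

The map $u$ is an isomorphism from each component of $E^\circ$ onto $J$. For
$a\in J$, let $\sigma_a$ be the automorphism of $E^\circ$ which preserves each
component and adds $a$ to $u$. Substituting Table 1 into Table 2 shows that
$\sigma=\sigma_\eta$. The coordinate $u$ expresses the classical chord law.

\begin{lem}\label{lem.chord}
If a transversal line meets $E$ in $p_1,p_2,p_3$, then
$u(p_1)+u(p_2)+u(p_3)=0$ in $J$.
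\end{lem}

\begin{proof}
In Type EC this is the group law. In the other types $(0,0,1)$ is singular, so the
line is $z=lx+my$. The three values of $u$ are as follows.
\begin{center}
\begin{tabular}{ll}
S: & $-m$, $-1/l$ and $l/m$;\\
S$'$: & $-\la m$ and the roots of $\la mu^2+\la lu-1$;\\
NC: & the roots of $u^3+\la mu^2-\la lu-1$;\\
T: & $-ls-ms^2$, where $s^3=-1$;\\
T$'$: & $m$ and the roots of $u^2+mu-l$;\\
CC: & the roots of $u^3-lu+m$.
\end{tabular}
\end{center}
Their product is $1$ in the first three cases, and their sum is $0$ in the last
three.
\end{proof}

Let $\Aut J$ be the automorphism group of the algebraic group $J$. It is
$\{\pm1\}$ for $J=k^\times$, and $k^\times$ for $J=k$. For $J=E$ it is cyclic, of
order $6$ if $j(E)=0$, of order $4$ if $j(E)=12^3$, and of order $2$ otherwise. In
all cases an automorphism of the variety $J$ has the form $u\mapsto\zeta(u)+b$
with $\zeta\in\Aut J$ (see \cite[Section IV.4]{H} for $J=E$). Fix a primitive cube
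root of unity $\ep$, and put $\delta=\diag(1,\ep,\ep^2)$ and
$\rho(x,y,z)=(y,z,x)$.

\begin{lem}\label{lem.chi}
\begin{enumerate}
\item The map $\sigma_a$ is the restriction of an element of $G$ if and only if
$3a=0$.
\item There is a homomorphism $\chi\colon G\to\Aut J$ such that
$u\circ\tau-\chi(\tau)\circ u$ is constant on each component of $E^\circ$. It
satisfies $\tau\sigma_a\tau^{-1}=\sigma_{\chi(\tau)a}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Elements of $G$ send transversal lines to transversal lines, and $\sigma_a$
adds $3a$ to the sum in Lemma \ref{lem.chord}. So $3a=0$ is necessary. For the
converse, there is nothing to prove if $J=k$, and $\sigma_\ep=\delta$ if
$J=k^\times$. If $J=E$, then $\delta$ and $\rho$ preserve $E$ and have no fixed
point on it. They are therefore translations, since $1-\zeta$ is surjective for
$\zeta\ne1$. They have order $3$ and generate a group of order $9$, which must be
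the group of translations by $E[3]$.

(2) Let $C_1,C_2,C_3$ be the components of $E^\circ$, each repeated as often as its
degree. Since $\tau$ permutes the components, $u\circ\tau=\zeta_i\circ u+b_i$ on
$C_i$ for some $\zeta_i\in\Aut J$ and $b_i\in J$. The line through a general pair
$(p_1,p_2)\in C_1\times C_2$ is transversal, and its third point lies on $C_3$.
Lemma \ref{lem.chord}, applied to this line and to its image under $\tau$, gives
\[
(\zeta_1-\zeta_3)\,u(p_1)+(\zeta_2-\zeta_3)\,u(p_2)+b_1+b_2+b_3=0.
\]
The pairs $(u(p_1),u(p_2))$ are dense in $J\times J$, so
$\zeta_1=\zeta_2=\zeta_3$. Call this element $\chi(\tau)$. Now $\tau\sigma_a(q)$
and $\sigma_{\chi(\tau)a}\tau(q)$ lie on the same component and have the same
coordinate $u$. This proves the last formula, which also shows that $\chi$ is a
homomorphism.
\end{proof}

\begin{thm}\label{thm.stab}
For a standard algebra $\cA(E,\sigma)$ not of Type {\rm P},
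\begin{align*}
Z(E,\sigma)&=\{\tau\in G\mid\chi(\tau)\eta=\eta\},\\
M(E,\sigma)=N(E,\sigma)&=\{\tau\in G\mid\chi(\tau)(3\eta)=3\eta\}.
\end{align*}
\end{thm}

\begin{proof}
Put $a=\eta-\chi(\tau)\eta$. By Lemma \ref{lem.chi}\,(2),
\[
\sigma^n\tau\sigma^{-n}=\sigma_{na}\,\tau\qquad(n\in\ZZ).
\]
So $\tau$ commutes with $\sigma$ exactly when $a=0$. By Lemma \ref{lem.chi}\,(1),
the map $\sigma^n\tau\sigma^{-n}$ is linear exactly when $3na=0$. Thus it is linear
for $n=1$ if and only if it is linear for all $n$, if and only if $3a=0$. Now apply
Remark \ref{rem.group}.
\end{proof}

It remains to write these stabilizers in coordinates. In Table 3 a triple denotes
the image of $(x,y,z)$. Unless otherwise stated, the parameters range over
$d,g,h\in k$ and $e,f\in k^\times$.

\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\multicolumn{3}{c}{Table 3}\\ \hline
Type & $K$ & $H$\\ \hline\hline
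S & $\{\diag(1,e,f)\}\rtimes\langle\rho\rangle$ & $\langle(y,x,z)\rangle$\\ \hline
S$'$ & $\{\diag(1,e,e^{-1})\}$ & $\langle(x,z,y)\rangle$\\ \hline
NC & $\langle\delta\rangle$ & $\langle(y,x,z)\rangle$\\ \hline
T & $\{(x,ey,gx+hy+e^2z)\mid e^3=1\}\rtimes\langle(y,x,-z)\rangle$
  & $\{\diag(1,1,e)\}$\\ \hline
T$'$ & $\{(x,dx+y,d^2x+2dy+z)\}$ & $\{\diag(1,e,e^2)\}$\\ \hline
CC & $\{\id\}$ & $\{\diag(e,1,e^3)\}$\\ \hline
EC & $\langle\delta,\rho\rangle=\{\sigma_a\mid a\in E[3]\}$
  & $\langle\tau_E\rangle$\\ \hline
\end{tabular}
\end{center}

Here, as in \cite[Theorem 4.6]{IM},
\[
\tau_E=\begin{cases}
(y,x,z)&\text{if }j(E)\ne0,12^3,\\
(y,x,\ep z)&\text{if }j(E)=0,\\
(\ep^2x+\ep y+z,\ \ep x+\ep^2y+z,\ x+y+z)&\text{if }j(E)=12^3.
\end{cases}
\]
Substitution shows that $\tau_E$ preserves $E$ and $o$, and has order $2$, $6$,
$4$ respectively. Hence it generates $\Aut J$.

\begin{lem}\label{lem.KH}
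We have $G=K\rtimes H$ and $K=\Ker\chi$, and $\chi$ maps $H$ isomorphically onto
$\Aut J$.
\end{lem}

\begin{proof}
The maps in Table 3 preserve $E$. Substituting them into $u$, on any one component,
shows that $\chi$ is trivial on $K$ and that $\chi|_H$ is an isomorphism. So it
suffices to show that $G=KH$.

In Type S, an element $\tau\in G$ permutes the vertices of the triangle, so it is
given by a monomial matrix. In Type T, it fixes $(0,0,1)$ and permutes the three
lines. After composing with $(y,x,-z)$ if necessary, this permutation is even, and
then $\tau=(x,ey,gx+hy+fz)$ with $e^3=1$. In Types S$'$ and T$'$, $\tau$ is
determined by its action on the conic. This action is an automorphism of the
variety $J$, and $KH$ realizes all of these. In the three irreducible types, $\tau$
is $u\mapsto\chi(\tau)u+b$ with $3b=0$ by Lemma \ref{lem.chord}, and $KH$ again
realizes all such maps.
\end{proof}

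For $j(E)=0$ put $\cE=\{(x,y,z)\in E\mid x^9=y^9=z^9\}$, and for $j(E)=12^3$ put
$p_0=(1,1,\la)\in E$.

\begin{thm}[{\cite[Theorems 4.8, 4.11]{Ma}}]\label{thm.list}
For a standard algebra not of Type {\rm P}, the groups $Z(E,\sigma)$ and
$M(E,\sigma)$ are as in Table $4$. In every case which is not listed, the group is
$K$.
\end{thm}

\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\multicolumn{3}{c}{Table 4}\\ \hline
Type & $Z(E,\sigma)$ & $M(E,\sigma)$\\ \hline\hline
T, T$'$, CC & $K$ & $K$\\ \hline
S, S$'$, NC, and & $G$ if $\sigma^2=\id$ & $G$ if $\sigma^6=\id$\\
EC, $j(E)\ne0,12^3$ & & \\ \hline
EC, $j(E)=0$ & $K\rtimes\langle\tau_E^3\rangle$ if $p\in E[2]$
 & $K\rtimes\langle\tau_E^3\rangle$ if $p\in E[6]$\\
 & & $K\rtimes\langle\tau_E^2\rangle$ if $p\in\cE$\\ \hline
EC, $j(E)=12^3$ & $G$ if $p=p_0$ & $G$ if $p\in p_0+E[3]$\\
 & $K\rtimes\langle\tau_E^2\rangle$ if $p\in E[2]\setminus\{p_0\}$
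 & $K\rtimes\langle\tau_E^2\rangle$ if $p\in E[6]\setminus(p_0+E[3])$\\ \hline
\end{tabular}
\end{center}

\begin{proof}
Identify $H$ with $\Aut J$, and let $H_a$ be the stabilizer of $a\in J$. By
Theorem \ref{thm.stab} and Lemma \ref{lem.KH}, the two groups are $K\rtimes H_\eta$
and $K\rtimes H_{3\eta}$, where $\eta$ and $3\eta$ are nonzero. If $J=k$, nonzero
elements have trivial stabilizer. In the other cases $-1\in H_a$ if and only if
$2a=0$. This gives the first two rows.

If $j(E)=12^3$, then $\tau_E^2=-1$. Hence $(1-\tau_E)^2=-2\tau_E$ has degree $4$,
and $\tau_E$ has exactly two fixed points, both in $E[2]$. They are $o$ and $p_0$,
because $\la^2=2\la+2$. Since $3p=p_0$ means $p\in p_0+E[3]$, we obtain the last
row.

If $j(E)=0$, then $\tau_E^3=-1$, and $\tau_E^2=(x,y,\ep^2z)$ fixes exactly the
three points of $E$ with $z=0$. These lie in $E[3]$. So $\tau_E^2$ does not fix
$p$, and no nonzero point is fixed by both $\tau_E^2$ and $-1$. There are
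$2\cdot9=18$ points $p\notin E[3]$ for which $\tau_E^2$ fixes $3p$, and we must
identify them with $\cE$. For such a point $p=(x,y,z)$ we have
$\tau_E^2(p)-p\in E[3]$, so $\tau_E^2(p)=\delta^r\rho^s(p)$ for some $r,s$. Here
$\rho^s\ne\id$, because $xyz\ne0$ and $\tau_E^2\notin\langle\delta\rangle$. Cubing
the coordinates shows that $\rho$ fixes the point $(x^3,y^3,z^3)$. As
$x^3+y^3+z^3=0$, this point is $(1,\ep,\ep^2)$ or $(1,\ep^2,\ep)$. This last
condition describes $\cE$ and has exactly $18$ solutions, so the two sets agree.
\end{proof}

\begin{rem}
The groups $K$ and $H$ are $Z(E)$ and $G(E)$ in the notation of \cite{Ma}. Two
misprints in the arXiv version of that paper are corrected above. The lower right
entry for Type T in its Table 3 should be $e^2$, as in its Table 2. The lower right
entry for Type CC in its Table 2 should be $e^{-2}$.
\end{rem}

As in \cite{Ma}, an algebra is called \emph{exceptional} if it is graded Morita
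equivalent to $\cA(E,\sigma_p)$ with $j(E)=0$ and $p\in\cE$.

\begin{cor}[{\cite[Corollary 4.12]{Ma}}]\label{cor.alg}
Let $A=\cA(E,\sigma)$ be standard. Suppose that $\sigma^2=\id$, or that
$\sigma^6\neq\id$ and $A$ is not exceptional. Then $Z(E,\sigma)=M(E,\sigma)$ and
$\Twist(A)=\Twist_{\rm alg}(A)$.
\end{cor}

\begin{proof}
Type P is clear. Under the first hypothesis $3\eta=\eta$, so
Theorem \ref{thm.stab} applies. Under the second, both groups are $K$ by Table 4.
The last assertion follows from Theorem \ref{thm.twist}.
\end{proof}

\begin{cor}[{\cite[Corollary 4.13]{Ma}}]
If $B$ is a non-exceptional geometric AS-regular algebra of dimension $3$, then
$\Twist(B)=\Twist_{\rm alg}(S)$ for some standard algebra $S$.
\end{cor}

\begin{proof}
By Theorems \ref{thm.Z} and \ref{thm.std}, we may assume that $B=\cA(E,\sigma)$ is
standard. If $B$ is of Type P or $\sigma^6\ne\id$, take $S=B$. Otherwise
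$6\eta=0$, so $\sigma^2$ is linear by Lemma \ref{lem.chi}\,(1). It commutes with
$\sigma$, so $S=\cA(E,\sigma^3)$ is a twisted algebra of $B$, and
$\Twist(B)=\Twist(S)$. The element $3\eta$ has order $2$. Hence $S$ is standard in
Types S and EC. In Types S$'$ and NC, rescaling $z$ changes $\la$ and preserves
$u$, so $S$ is isomorphic to the standard algebra with $\al=-1$. Now apply
Corollary \ref{cor.alg} to $S$.
\end{proof}

Some hypothesis on $\sigma$ is needed in Corollary \ref{cor.alg}.

\begin{exa}
Let $A$ be of Type S, with $\al$ a primitive sixth root of unity. Then
$Z(E,\sigma)=K$ and $M(E,\sigma)=G$. The map $\tau\sigma$ permutes the three lines
evenly for $\tau\in K$, and oddly for $\tau=(y,x,z)$. By \eqref{eq.dual} with
$s=t$, an isomorphism of geometric algebras conjugates their automorphisms, so it
preserves this parity. Thus $\tau=(y,x,z)$ gives a twisted algebra of $A$ which is
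not isomorphic to any twist of $A$ by an automorphism.
\end{exa}

\begin{thebibliography}{HNVVW}

\bibitem[ATV]{ATV}
M.~Artin, J.~Tate and M.~Van den Bergh,
Modules over regular algebras of dimension $3$,
Invent. Math. {\bf 106} (1991), 335--388.

\bibitem[B]{B}
P.~Belmans,
Hochschild cohomology of noncommutative planes and quadrics,
arXiv:1705.06098.

\bibitem[CG]{CG}
N.~Cooney and J.~E.~Grabowski,
Automorphism groupoids in noncommutative projective geometry,
arXiv:1807.06383.

\bibitem[H]{H}
R.~Hartshorne, {\it Algebraic Geometry},
Graduate Texts in Mathematics {\bf 52}, Springer, 1977.

\bibitem[HMM]{HMM}
H.~Hu, M.~Matsuno and I.~Mori,
Noncommutative conics in Calabi-Yau quantum projective planes,
arXiv:2104.00221.

\bibitem[HNVVW]{HNVVW}
H.~Huang, V.~C.~Nguyen, K.~B.~Vashaw, P.~Veerapen and X.~Wang,
Quantum-symmetric equivalence is a graded Morita invariant,
arXiv:2405.12201.

\bibitem[IM]{IM}
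A.~Itaba and M.~Matsuno,
Defining relations of $3$-dimensional quadratic AS-regular algebras,
Math. J. Okayama Univ. {\bf 63} (2021), 61--86.

\bibitem[IMo]{IMo}
A.~Itaba and I.~Mori,
Quantum projective planes finite over their centers,
arXiv:2010.13093.

\bibitem[M]{M}
M.~Matsuno,
A complete classification of $3$-dimensional quadratic AS-regular algebras of
Type EC, Canad. Math. Bull. {\bf 64} (2021), 123--141.

\bibitem[Ma]{Ma}
M.~Matsuno,
Twisted algebras of geometric algebras,
Canad. Math. Bull., published online 2022; arXiv:2205.00723.
Numbering refers to the arXiv version.

\bibitem[Mo]{Mo}
I.~Mori,
Noncommutative projective schemes and point schemes,
in {\it Algebras, Rings and Their Representations}, World Scientific, 2006,
215--239.

\bibitem[MU]{MU}
I.~Mori and K.~Ueyama,
Graded Morita equivalences for geometric AS-regular algebras,
Glasg. Math. J. {\bf 55} (2013), 241--257.

\bibitem[S]{S}
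S.~J.~Sierra,
$G$-algebras, twistings, and equivalences of graded categories,
Algebr. Represent. Theory {\bf 14} (2011), 377--390.

\bibitem[Y]{Y}
Y.~Yamamoto,
Stabilizers of regular superpotentials in $3$-variables,
Master's thesis, Shizuoka University, 2022 (in Japanese).

\bibitem[Z]{Z}
J.~J.~Zhang,
Twisted graded algebras and equivalences of graded categories,
Proc. London Math. Soc. {\bf 72} (1996), 281--311.

\end{thebibliography}
\end{document}
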